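# Nonterminating multibasic theta hypergeometric summations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasper and Schlosser proved an indefinite multibasic theta hypergeometric summation and obtained its nonterminating form only for nome $p=0$. We obtain the nonterminating form for $p\ne0$, with arbitrarily many bases. For every choice of bases, our convergence condition is necessary and sufficient outside a null set of parameters. The proof rests on a sharp two-dimensional Hardy–Littlewood criterion. We also prove convergent nonterminating forms of the Frenkel–Turaev ${}_{10}V_9$ sum and ${}_{12}V_{11}$ transformation, which do not telescope.

## 1. Known results

Throughout, $0<|p|<1$, and
$$\theta(x)=\theta(x;p)=\prod_{j\ge0}(1-xp^j)(1-p^{j+1}/x),\qquad (x;q,p)_n=\prod_{k=0}^{n-1}\theta(xq^k).$$
We put $(x;q,p)_{-n}=1/(xq^{-n};q,p)_n$. Several arguments denote a product. Recall that $\theta(p/x)=\theta(x)$ and $\theta(px)=-\theta(x)/x$.

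### 1.1 The Gasper–Schlosser sum

Let $N\ge2$. Take nonzero complex numbers with
$$b_1\cdots b_{2N}=a^N,\qquad q_1\cdots q_{2N}=w^N .$$
We call $a,b_j$ the *parameters*, and the $4N$ numbers $q_j,w/q_j$ the *bases*. Put $\psi(x)=\theta(x)/\theta(a/x)$, $c_i=b_1\cdots b_{2i-1}/a^{i-1}$, and
$$W(b,c,d)=\frac{\theta(a,a/bc,a/bd,a/cd)}{\theta(a/bcd,a/b,a/c,a/d)},\qquad
T=\sum_{i=1}^{N-1}W(c_i,b_{2i},b_{2i+1})\frac{\psi(b_1)\cdots\psi(b_{2i-1})}{\psi(c_i)} .$$
Weierstrass' identity [GS, (3.1)] says that $1-W(b,c,d)=\psi(b)\psi(c)\psi(d)/\psi(bcd/a)$. Thus the sum defining $T$ telescopes to $T=1-\prod_{j=1}^{2N}\psi(b_j)$. This also defines $T$ at its removable singularities.

Let $T_k$ be $T$ with $(a,b_j)$ replaced by $(aw^k,b_jq_j^k)$, and let
$$U_k=\prod_{j=1}^{2N}\frac{(b_j;q_j,p)_k}{(a/b_j;w/q_j,p)_k}.$$
Then $T_kU_k=U_k-U_{k+1}$, so
$$\sum_{k=-m}^{n}T_kU_k=U_{-m}-U_{n+1}.\tag{1}$$

For $N=3$ this is the main multibasic formula of Gasper and Schlosser [GS, (3.7)]. For general $N$ it is a regrouping of Warnaar's telescoping sum [W, (3.2)], and we do not count it as new.

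Gasper and Schlosser let $m,n\to\infty$ when $p=0$ [GS, (3.8)]. They state that this cannot be done in their (3.7) when $p\neq0$. Their infinite sums with $p\ne0$ instead use sequences chosen so that $U_{k+1}/U_k\to1$.

### 1.2 Later work

* Finite identities have been developed further by Abel summation, for example in [CJ] and [M]. The nonterminating limits in [M] are again taken at $p=0$.
* Rains [R] treats nonterminating elliptic series as formal series in $p$, and extends terminating identities to that setting.
* Krotkov and Spiridonov [KS], extending Hardy and Littlewood [HL], computed radii of convergence for series with one base $q$ lying on a closed one-parameter subgroup of $\mathbb C^*/p^{\mathbb Z}$. They found convergent very-well-poised series. They also summed the case where $q$ has finite order, which reduces to a geometric series.
* Spiridonov [S] corrected and extended their formula to include such bases multiplied by roots of unity. He left open three problems: to find a two-dimensional Hardy–Littlewood criterion for general $q$; to decide whether an infinite series summation lies behind the elliptic beta integral; and to decide whether the six ${}_{10}V_9$ series of base $q$ in its formal residue expansion can all have radius of convergence greater than $1$.

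## 2. New results

Write $p=e^{2\pi i\tau}$, $\ell=-\log|p|$, $L=2\pi i(\mathbb Z+\tau\mathbb Z)$ and $E=\mathbb C^*/p^{\mathbb Z}\cong\mathbb C/L$. Let $\|x\|$ be the distance from $\log x$ to $L$. For $x=e^{2\pi i(u+v\tau)}$ with $u,v$ real, put
$$G(x)=\log|\theta(x)|-\tfrac{\ell}{2}B_2(v),\qquad B_2(v)=v^2-v+\tfrac16 .$$
This is the classical Green function of $E$. It is well defined on $E$, and $G(x)-\log\|x\|$ is bounded.

Let $H_q$ be the closure of $q^{\mathbb Z}$ in $E$, with Haar probability measure $dy$, and put
$$G_q(x)=\int_{H_q}G(xy)\,dy .$$
Call $q$ *resonant* if $H_q\neq E$. For example, $q$ is resonant if $|q|=1$, or if $p$ and $q$ are both real.

The function $G_q$ is explicit. By Jensen's formula $G$ has mean zero. In the coordinate $u+v\tau$ its Laplacian is $2\pi(\delta_0-1/\operatorname{Im}\tau)$. Hence its Fourier coefficient at a nontrivial character $\chi_{m,n}(x)=e^{2\pi i(mu+nv)}$ is
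$$\widehat G(\chi_{m,n})=-\frac{\operatorname{Im}\tau}{2\pi|m\tau-n|^2}<0.\tag{2}$$
Averaging over $H_q$ keeps exactly the characters with $\chi(q)=1$. So there are three cases.

* If $q$ is not resonant, then $G_q=0$.
* If $q$ has finite order $d$ in $E$, then $G_q(x)=\frac1d\sum_{k=0}^{d-1}G(xq^k)$.
* Otherwise the characters with $\chi(q)=1$ are the powers of a single $\chi_{m,n}$. Then $G_q$ is continuous, and
$$G_q(x)=-\frac{\pi\operatorname{Im}\tau}{|m\tau-n|^2}\,B_2(\{mu+nv\}),\tag{3}$$
where $\{\cdot\}$ is the fractional part. This case is essentially the integral computed in [KS, S].

Call a pair $(x,q)$ *tame* if $\|xq^k\|\neq0$ for all $k\ge0$ and $\log\|xq^k\|=o(k)$ as $k\to\infty$. For **every** $q$, the non-tame $x$ form a set of Hausdorff dimension zero. Indeed, apart from a countable set, each such $x$ satisfies $\|xq^k\|<e^{-\varepsilon k}$ infinitely often for some rational $\varepsilon>0$.

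Call the parameters of (1) *tame* if all the pairs $(b_j,q_j^{\pm1})$ and $(a/b_j,(w/q_j)^{\pm1})$ are tame. Almost all parameters are tame, with respect to Lebesgue measure in $(a,b_1,\dots,b_{2N-1})$.

### 2.1 The main theorem

**Theorem 1.** Fix $N\ge2$ and arbitrary bases with $q_1\cdots q_{2N}=w^N$. Put
$$\Lambda=\sum_{j=1}^{2N}\bigl(G_{q_j}(b_j)-G_{w/q_j}(a/b_j)\bigr).$$

**(a)** For tame parameters, $\frac1n\log|U_n|\to\Lambda$ as $n\to\pm\infty$. For all integers $m,n$,
$$\sum_{k=-m}^{\infty}T_kU_k=U_{-m}\quad\text{if }\Lambda<0,\qquad\qquad
\sum_{k=-\infty}^{n}T_kU_k=-U_{n+1}\quad\text{if }\Lambda>0 .\tag{4}$$
In each case the indicated series converges absolutely and the other one diverges.

**(b)** For almost all parameters, the first series converges if and only if $\Lambda<0$, and the second converges if and only if $\Lambda>0$. In particular, the bilateral series diverges for almost all parameters.

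**(c)** Each series in (4) converges on a set of parameters of positive measure if and only if at least one of the $4N$ bases is resonant.

Thus one limit of summation in the Gasper–Schlosser formula can be sent to infinity when $p\ne0$, and a single resonant base suffices. Outside a null set, the two limits cannot both be sent to infinity.

**Example.** Let $0<p<1$. Let all the bases be positive, none of them a rational power of $p$. Let $a<0$, and let no $b_j$ be real. The orbits $b_jq_j^k$ and $(a/b_j)(w/q_j)^k$ stay away from $1\in E$, so the parameters are tame. Formula (3) with $(m,n)=(1,0)$ gives
$$\Lambda=\frac{\pi}{\ell}\Bigl(\sum_{j=1}^{2N}|\arg b_j|-N\pi\Bigr),\qquad \arg b_j\in(-\pi,\pi).$$
So the Gasper–Schlosser series ($N=3$) satisfies $\sum_{k\ge0}T_kU_k=1$ whenever $\sum_j|\arg b_j|<3\pi$. One instance is $a=-1$, $b_1=\dots=b_6=e^{i\pi/6}$.

The analytic input is the following criterion, which addresses Spiridonov's first problem.

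**Theorem 2.** Let $x,q\in\mathbb C^*$ satisfy $\theta(xq^k)\ne0$ for all $k\ge0$. The averages $\frac1n\sum_{k=0}^{n-1}G(xq^k)$ have a finite limit if and only if $(x,q)$ is tame. The limit is then $G_q(x)$.

### 2.2 Sums that do not telescope

Write $(x)_k=(x;q,p)_k$. Let $s\in\{2,3\}$, $m\in\mathbb Z$ and $p^mb_1\cdots b_{2s+1}=a^sq^{s-1}$. Define $\mathcal V_m(a;b_1,\dots,b_{2s+1})=\sum_{k\ge0}y_k$, where
$$y_k=\frac{\theta(aq^{2k})}{\theta(a)}\frac{(a)_k}{(q)_k}\prod_{j=1}^{2s+1}\frac{(b_j)_k}{(aq/b_j)_k}\;q^k\Bigl(\frac{p^k}{a^kq^{k^2}}\Bigr)^{m}.$$
Then $\mathcal V_0$ is the usual balanced ${}_{10}V_9$ (for $s=2$) or ${}_{12}V_{11}$ (for $s=3$). Replacing $b$ by $pb$ multiplies $(b)_k/(aq/b)_k$ by $p^k/(a^kq^{k^2})$. Hence, term by term,
$$\mathcal V_m(a;b_1,b_2,\dots)=\mathcal V_0(a;p^{m_1}b_1,p^{m_2}b_2,\dots)\qquad\text{for integers with }\textstyle\sum m_j=m.\tag{5}$$

We use the Hardy–Littlewood condition, which holds for almost every $q$ on the unit circle:
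$$|q|=1,\qquad \lim_{n\to\infty}|1-q^n|^{1/n}=1.\tag{H}$$
Under (H), the elliptic gamma function (cf. [FV])
$$\Gamma(x)=\Gamma(x;p,q)=\exp\sum_{n\ge1}\frac{x^n-(pq/x)^n}{n(1-p^n)(1-q^n)}$$
is holomorphic and nonzero on $\mathbb A=\{|p|<|x|<1\}$. Its definition gives
$$\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(pq/x)=1.\tag{6}$$
Write $b_I=\prod_{j\in I}b_j$.

**Theorem 3.** Assume (H).

**(a)** If $pb_1\cdots b_5=a^2q$ and $|p|\prod_j\max(|b_j|,|b_j|^{-1})<1$, then
$${}_{10}V_9(a;b_1,b_2,b_3,b_4,pb_5;q,p)=\prod_{\substack{I\subseteq\{1,\dots,5\}\\ |I|\text{ odd}}}\Gamma(aq/b_I),\tag{7}$$
and the series converges absolutely.

**(b)** Conversely, take any balanced ${}_{10}V_9(a;b_1,\dots,b_5;q,p)$ for which none of $|a|,|b_j|,|a/b_j|$ is an integer power of $|p|$. If it converges, then it coincides term by term with a series in (a).

Next put
$$\rho=|p/a|^m\prod_j\max(1,|b_j|)=|a|^{s-m}\Big/\prod_j\min(1,|b_j|).\tag{8}$$
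The two expressions agree by the balancing condition, since $|q|=1$. Let $D_m$ be the set of parameters of $\mathcal V_m$ such that $a\in\mathbb A$, all $a/b_j\in\mathbb A$, and $\rho<1$.

**Theorem 4.** Assume (H). Let $m\in\{1,2\}$, $p^mbcdefgh=a^3q^2$ and $\lambda=a^2q/(p^{m-1}bcd)$. If the parameters of both series below lie in $D_m$, then both converge absolutely, and
$$\mathcal V_m(a;b,c,d,e,f,g,h)=\frac{\Gamma(\lambda q)}{\Gamma(aq)}\prod_{x}\frac{\Gamma(aq/x)}{\Gamma(\lambda q/x)}\prod_{\{x,y\}}\frac1{\Gamma(aq/xy)}\;\mathcal V_m\Bigl(\lambda;\frac{\lambda b}a,\frac{\lambda c}a,\frac{\lambda d}a,e,f,g,h\Bigr).$$
Here $x$ runs over $e,f,g,h$, and $\{x,y\}$ over the six pairs of these. The hypotheses define a nonempty open set.

As formal series in $p$, identities of this kind are accessible by Rains' method [R]. What is new in Theorems 3 and 4 is their validity as convergent series, together with the exact domain in Theorem 3.

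For $0<q<1$, let $\Gamma(x;p,q)=\prod_{j,k\ge0}(1-p^{j+1}q^{k+1}/x)/(1-p^jq^kx)$ be the usual elliptic gamma function. It is symmetric in $p,q$ and satisfies (6).

**Theorem 5.** Let $p=e^{-\ell}$ and $q=e^{-\ell'}$ with $\ell,\ell'>0$. Suppose that $e^{2\pi i\ell'/\ell}$ and $e^{2\pi i\ell/\ell'}$ satisfy (H). Let $b_j=e^{\beta_j}$, where $\sum_{j=1}^5|\operatorname{Im}\beta_j|<2\pi$. Let $a=e^\alpha$, where $\alpha=\pi i+\frac12(\ell+\ell'+\sum_j\beta_j)$. Then
$${}_{10}V_9(a;b_1,\dots,b_4,b_5/p;q,p)\;{}_{10}V_9(a;b_1,\dots,b_4,b_5/q;p,q)=\frac{\Gamma(1/a;p,q)\prod_{i<j}\Gamma(b_ib_j/a;p,q)}{\prod_j\Gamma(b_j/a;p,q)},$$
and both series converge absolutely.

Put $a=t_0^2$ and $b_j=t_0t_j$, so that $t_0\cdots t_5=pq$. Theorem 5 then expresses the value $\prod_{0\le i<j\le5}\Gamma(t_it_j)$ of the elliptic beta integral as
$$\frac{\prod_{j=1}^5\Gamma(t_jt_0)\Gamma(t_j/t_0)}{\Gamma(t_0^{-2})}$$
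times a single product of two convergent series. This gives a summation of the kind sought in Spiridonov's second problem. His formal residue expansion has six such terms, and Proposition 8 answers his third question negatively.

## 3. Proof of Theorem 2

If the averages have a finite limit, then $G(xq^n)=o(n)$. This is tameness.

Conversely, let $(x,q)$ be tame. If $q$ has finite order in $E$, then $G(xq^k)$ is periodic and the claim is clear. So assume that $q$ has infinite order, and put $d_k=\|xq^k\|$. Tameness gives
$$\log\min_{k<n}d_k=o(n).\tag{9}$$
We shall prove that, for $0<\delta<1$,
$$\limsup_{n\to\infty}\frac1n\sum_{k<n}\log^+\frac{\delta}{d_k}\le C\sqrt\delta,\tag{10}$$
where $C$ depends only on $L$.

This suffices. The function $G^M=\max(G,-M)$ is continuous. By Weyl's equidistribution theorem on $H_q$, its averages tend to $\int_{H_q}G^M(xy)\,dy$. Moreover $0\le G^M-G\le\log^+(\delta/\|\cdot\|)$ with $\delta=C'e^{-M}$. Letting $M\to\infty$ and using (10) and monotone convergence proves the theorem.

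To prove (10), call $k\in[0,n)$ a *hit* if $d_k<r$, and let $\nu(r)$ be the number of hits. Then
$$\sum_{k<n}\log^+\frac\delta{d_k}=\int_0^\delta\nu(r)\frac{dr}r .\tag{11}$$
By (9), the values of $r$ with $\nu(r)\le1$ contribute $o(n)$.

Fix $c>0$ such that every nonzero vector of $L$ has length at least $2c$. Let $h_n$ be the least positive integer with $\|q^{h_n}\|<c/n$, and put
$$\varepsilon_n=\min(c,d_0,\dots,d_{h_n-1}).$$
Since $q$ has infinite order, $h_n\to\infty$. By (9), $\log\varepsilon_n=o(h_n)$.

Now suppose $\nu(r)\ge2$. Let $h$ be the least positive integer with $\eta:=\|q^h\|<2r$. Distinct hits differ by at least $h$. Hence $h<n$ and
$$\nu(r)\le 2n/h.\tag{12}$$

Split $[0,n)$ into residue classes modulo $h$; each has at most $2n/h$ members. Split each class into blocks of $\lceil c/\eta\rceil$ consecutive members, the last block possibly shorter. There are at most $h+2n\eta/c$ blocks in all.

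Two members of a block differ by $jh$ with $j\eta<c$, and then $\|q^{jh}\|=j\eta$. If both are hits, then $j\eta<2r$. So a block contains at most $1+2r/\eta\le4r/\eta$ hits, and
$$\nu(r)\le \frac{4rh}{\eta}+\frac{8nr}{c}.\tag{13}$$

*Case 1: $\eta\ge c/n$.* Then (13) gives $\nu(r)\le12nrh/c$. Multiplying by (12) gives $\nu(r)\le n\sqrt{24r/c}$. These values of $r$ contribute at most $Cn\sqrt\delta$ to (11).

*Case 2: $\eta<c/n$.* Then $h_n\le h<n$, and we claim that $h=h_n$. Let $\xi,\xi_n\in\mathbb C$ be shortest representatives of $\log q^h$ and $\log q^{h_n}$ modulo $L$. The vector $h\xi_n-h_n\xi$ lies in $L$ and has length less than $2c$, so it is zero. Thus $|\xi_n|\le|\xi|<2r$, and the minimality of $h$ gives $h=h_n$.

Suppose $r<\varepsilon_n/2$. Write a hit as $k=k_0+jh$ with $0\le k_0<h$. Then
$$\varepsilon_n\le d_{k_0}\le d_k+j\eta<\varepsilon_n/2+n\eta/h .$$
So $h/\eta<2n/\varepsilon_n$, and (13) gives $\nu(r)\le16nr/\varepsilon_n$. This last bound is trivial when $r\ge\varepsilon_n/2$. Combining it with (12), Case 2 contributes at most
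$$n\int_0^1\min\Bigl(\frac2{h_n},\frac{16r}{\varepsilon_n}\Bigr)\frac{dr}r\le\frac{2n}{h_n}\Bigl(1+\log^+\frac{8h_n}{\varepsilon_n}\Bigr)=o(n).$$
This proves (10). ∎

## 4. Proof of Theorem 1

Consider the compact group
$$X=\{(a,b_1,\dots,b_{2N})\in E^{2N+1}:\ b_1\cdots b_{2N}=a^N\}\cong E^{2N}.$$
Let $\omega=(w,q_1,\dots,q_{2N})\in X$, and let $x\in X$ be the image of the parameters. Put
$$F(x)=\sum_j\bigl(G(b_j)-G(a/b_j)\bigr).$$
Let $v_0$ and $v_j$ be the $v$-coordinates of $a$ and $b_j$. Since $\sum_{j=1}^{2N}v_j=Nv_0$,
$$\sum_{j=1}^{2N}\bigl(B_2(v_j)-B_2(v_0-v_j)\bigr)=(v_0-1)\sum_{j=1}^{2N}(2v_j-v_0)=0.$$
Hence $F(x)=\log|\prod_j\psi(b_j)|$. The same computation applies to $(aw^k,b_jq_j^k)$. So, for $n\ge0$,
$$\log|U_n|=\sum_{k=0}^{n-1}F(\omega^kx),\qquad \log|U_{-n}|=-\sum_{k=1}^{n}F(\omega^{-k}x).\tag{14}$$

**(a)** Apply Theorem 2 to each of the $4N$ terms of $F$, noting that $G_{1/q}=G_q$. This gives $\log|U_n|=n\Lambda+o(|n|)$ as $n\to\pm\infty$. If $\Lambda\ne0$, then $U_n$ decays exponentially in one direction and is unbounded in the other. The assertions follow from $T_kU_k=U_k-U_{k+1}$.

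**(b)** Suppose that $x$ is tame and that the first series converges. By (1), $U_n$ has a finite limit as $n\to\infty$.

If the limit is nonzero, then $F(\omega^kx)\to0$. Since $X$ is compact, $\omega^{k_i}\to1$ along some sequence $k_i\to\infty$. As $F$ is continuous at $x$, we get $F(x)=0$. This confines $x$ to a null set, because $\prod_j\psi(b_j)$ is a nonconstant meromorphic function of the parameters.

If the limit is zero, we use Kesten's theorem [K]: *if $S_n$ are the partial sums of a stationary sequence of real random variables, then $\liminf S_n/n>0$ almost surely on the event $S_n\to+\infty$.* The sequence $-F(\omega^kx)$ is stationary under Haar measure on $X$. By (14) and (a), $\Lambda<0$ for almost every $x$ with $U_n\to0$.

Together with (a), this proves the claim for the first series. For the second, apply the same argument to $F(\omega^{-k}x)$.

**(c)** Under Haar measure on $X$, the variables $a,b_i,b_j$ with $i\neq j$ are independent and uniform on $E$. So any two of the $4N$ variables $b_j,a/b_j$ are independent and uniform. Each $G_q$ lies in $L^2(E)$ and has mean zero. Therefore
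$$\int_X\Lambda=0,\qquad\int_X\Lambda^2=\sum_{j=1}^{2N}\int_E\bigl(G_{q_j}^2+G_{w/q_j}^2\bigr).$$
By (2), $G_q\neq0$ in $L^2(E)$ exactly when $q$ is resonant. If no base is resonant, then $\Lambda=0$. Otherwise $\Lambda$ takes each sign on a set of positive measure. Now apply (b). ∎

## 5. Proofs of Theorems 3 and 4

Assume (H). We use the terminating formulas of Frenkel and Turaev [FT]; see also [GS, §2]. Let $n\ge0$. If $bcde=a^2q^{n+1}$, then
$${}_{10}V_9(a;b,c,d,e,q^{-n})=\frac{(aq,aq/bc,aq/bd,aq/cd)_n}{(aq/b,aq/c,aq/d,aq/bcd)_n}.\tag{15}$$
If $\lambda=a^2q/bcd$ and $efg=\lambda aq^{n+1}$, then
$${}_{12}V_{11}(a;b,c,d,e,f,g,q^{-n})=\frac{(aq,aq/ef,\lambda q/e,\lambda q/f)_n}{(aq/e,aq/f,\lambda q/ef,\lambda q)_n}\,{}_{12}V_{11}\Bigl(\lambda;\frac{\lambda b}a,\frac{\lambda c}a,\frac{\lambda d}a,e,f,g,q^{-n}\Bigr).\tag{16}$$

**Lemma 6.** The series $\mathcal V_m$ converges absolutely and locally uniformly on $D_m$. It diverges if $a$ and all $a/b_j$ lie in $\mathbb A$, no $|b_j|$ equals $1$, and $\rho\ge1$.

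*Proof.* For $x\in\mathbb A$ we have $(x)_k=\Gamma(xq^k)/\Gamma(x)$. This is bounded away from $0$ and $\infty$, uniformly in $k$ and locally uniformly in $x$. That covers $(a)_k$ and $(aq/b_j)_k$. The factor $\theta(aq^{2k})/\theta(a)$ is bounded in the same way.

Since $a,a/b_j\in\mathbb A$, we have $|p|<|b_j|<|p|^{-1}$. For $1<|b|<|p|^{-1}$ we have $|(b)_k|=|b|^k|(pb)_k|$ with $pb\in\mathbb A$. So $|(b_j)_k|\asymp\max(1,|b_j|)^k$ when $|b_j|\ne1$. For small $\varepsilon>0$, the maximum principle then gives $|(b)_k|\le C_\varepsilon(1+\varepsilon)^k$ on $1-\varepsilon\le|b|\le1+\varepsilon$.

By (H), the pair $(q,q)$ is tame. The mean of $\log|\theta|$ on the unit circle is zero. So Theorem 2 gives $|(q)_k|^{1/k}\to1$, and the first assertion follows.

Under the second set of hypotheses, $|y_k|\asymp\rho^k/|(q)_k|$. On the unit circle,
$$\log\frac{\theta(x)}{1-x}=-\sum_{n\ge1}\frac{p^n(x^n+x^{-n})}{n(1-p^n)}.$$
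The sum of this expression over $x=q,\dots,q^k$ has modulus at most $\sum_n4|p|^n/(n|1-p^n||1-q^n|)$, which is finite by (H). Thus $|(q)_k|\asymp\prod_{j=1}^k|1-q^j|$.

Avila, Jitomirskaya and Marx [AJM, §2] proved that
$$\liminf_{k\to\infty}\ \max_{|z|=1}\prod_{j=1}^k|z-q^j|<\infty$$
for every $q$ on the unit circle that is not a root of unity. Taking $z=1$ shows that $y_k\not\to0$. ∎

We shall use a variant of Ismail's continuation argument [I]. Let $\Omega\subset(\mathbb C^*)^d$ be defined by an open convex condition on $(\log|z_1|,\dots,\log|z_d|)$, and suppose that $\Omega$ meets $\{|z_d|=1\}$.

> (∗) A holomorphic function on $\Omega$ that vanishes whenever $z_d\in\{1,q^{-1},q^{-2},\dots\}$ is identically zero.

Indeed, these values are dense in the unit circle. The one-variable identity theorem makes the function vanish on an open set, and $\Omega$ is connected.

**Proof of Theorem 3(a).** Take $s=2$ and $m=1$. Multiplying the two expressions in (8) gives
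$$\rho^2=|p|\prod_j\max(|b_j|,|b_j|^{-1}).$$
They also show that $|a/b_I|\le\rho$ and $|pb_I/a|\le\rho$ for every $I$. So the hypothesis describes exactly $D_1$, and there every $aq/b_I$ lies in $\mathbb A$.

By (5) and Lemma 6, both sides of (7) are holomorphic on $D_1$ in the coordinates $(a,b_1,\dots,b_4)$. This domain is convex in the logarithms of the moduli. It contains the points with $|a|=|p|^{1/2}$ and all $|b_j|=1$. By (∗), it suffices to prove (7) when $b_4=q^{-n}$.

We have $(aq/b_I)(aq/b_{I^c})=pq$. Using (6), replace each $I$ containing $5$ by its complement. The right side of (7) becomes
$$\prod_{I\subseteq\{1,2,3,4\}}\Gamma(aq/b_I)^{(-1)^{|I|+1}}
=\prod_{J\subseteq\{1,2,3\}}\Bigl(\frac{\Gamma(aq^{n+1}/b_J)}{\Gamma(aq/b_J)}\Bigr)^{(-1)^{|J|}}
=\prod_{J\subseteq\{1,2,3\}}(aq/b_J)_n^{(-1)^{|J|}}.$$
This is the right side of (15), as required. ∎

**Proof of Theorem 3(b).** Replacing $a$ by $pa$ multiplies the $k$th term of a balanced ${}_{10}V_9$ by $(a^kq^{k^2})^2$. Then replacing $b_1$ by $p^2b_1$ cancels this factor and restores the balancing condition. So we may assume that $a\in\mathbb A$.

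By (5), the series is then $\mathcal V_m(a;b_1,\dots,b_5)$ for some $m$, with new $b_j$ satisfying $a/b_j\in\mathbb A$ and $|b_j|\ne1$. By Lemma 6, convergence forces $\rho<1$. The first expression in (8) is at least $1$ if $m\le0$, and the second is at least $1$ if $m\ge2$. Hence $m=1$ and the parameters lie in $D_1$. ∎

**Proof of Theorem 4.** Use the coordinates $(a,b,c,d,e,f,h)$. The hypotheses are open and convex in the logarithms of the moduli. They hold, with $\rho=|p|^{1/2}$ for both series, when
$$|a|=|\lambda|=|p|^{1/2},\qquad |e|=|f|=|g|=|h|=1,\qquad |b|=|c|=|d|=|p|^{(3-2m)/6}.$$

We have $pefgh=a\lambda q$. So for complementary pairs $\{x,y\}$ and $\{x',y'\}$,
$$(aq/xy)(\lambda q/x'y')=pq.\tag{17}$$
If $m=1$, the first expression in (8) shows that both factors have modulus greater than $|p|$. If $m=2$, the second shows that both have modulus less than $1$. In either case both lie in $\mathbb A$. Thus both sides of the theorem are holomorphic, and by (∗) we may take $h=q^{-n}$.

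By (6) and (17), the gamma prefactor is then
$$\frac{(aq,\lambda q/e,\lambda q/f,\lambda q/g)_n}{(\lambda q,aq/e,aq/f,aq/g)_n}.$$
Since $(x)_n=(pq^{1-n}/x)_n$, we have $(\lambda q/g)_n=(aq/ef)_n$ and $(aq/g)_n=(\lambda q/ef)_n$. By (5), the claim is now (16) with $b$ and $g$ replaced by $p^{m-1}b$ and $pg$. ∎

## 6. Other bases, and the proof of Theorem 5

In this section $q$ need not lie on the unit circle. Put $[z]=e^{-z/2}\theta(e^z)$. Classically, $[z]=C_1e^{C_2z^2}\sigma(z;L)$, where $\sigma$ is the Weierstrass function and $C_1,C_2$ are constants. The next lemma is the modular invariance of [FT].

**Lemma 7.** Write $q=e^\kappa$, $a=e^{\gamma_0}$ and $b_j=e^{\gamma_j}$, with $\sum_{j\ge1}\gamma_j=s\gamma_0+(s-1)\kappa$. The terms of $\mathcal V_0$ depend only on $(\gamma_j,\kappa,L)$. They are unchanged when all these data are multiplied by the same nonzero number.

*Proof.* The balancing condition reads $\sum_{j=0}^{2s+1}(2\gamma_j-\gamma_0-\kappa)=-4\kappa$. It gives
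$$y_k=\frac{[\gamma_0+2k\kappa]}{[\gamma_0]}\prod_{l=0}^{k-1}\prod_{j=0}^{2s+1}\frac{[\gamma_j+l\kappa]}{[\gamma_0+\kappa-\gamma_j+l\kappa]}.\tag{18}$$
The sum of the squares of the numerator arguments, minus that of the denominator arguments, is
$$4k\kappa(\gamma_0+k\kappa)-4\kappa\sum_{l=0}^{k-1}(\gamma_0+\kappa+2l\kappa)=0.\tag{19}$$
So $[z]$ may be replaced by $\sigma(z;L)$ in (18). Finally, $\sigma(\mu z;\mu L)=\mu\sigma(z;L)$. ∎

If $\kappa$ is a real multiple of a primitive vector of $L$, scaling that vector to $2\pi i$ puts the base on the unit circle. Thus Theorems 3 and 4 transfer to the bases considered in [KS], provided the new base satisfies (H).

**Proof of Theorem 5.** For the first series, take $\kappa=-\ell'$, $\gamma_0=\alpha$, $\gamma_j=\beta_j$ for $1\le j\le4$, and $\gamma_5=\beta_5+\ell+2\pi i$. Scale by $2\pi i/\ell$. By Lemma 7 the series equals ${}_{10}V_9(\tilde a;\tilde b_1,\dots,\tilde b_4,\tilde p\tilde b_5;\tilde q,\tilde p)$, where
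$$\tilde p=e^{-4\pi^2/\ell},\qquad\tilde q=e^{-2\pi i\ell'/\ell},\qquad\tilde a=e^{2\pi i\alpha/\ell},\qquad\tilde b_j=e^{2\pi i\beta_j/\ell}.$$
The inequality in Theorem 3(a) becomes $\sum_j|\operatorname{Im}\beta_j|<2\pi$. So the series converges absolutely to $\prod_{|I|\text{ odd}}g_1(z_I)$, where
$$g_1(z)=\Gamma(e^{2\pi iz/\ell};\tilde p,\tilde q),\qquad z_I=\alpha-\ell-\ell'-\sum_{j\in I}\beta_j .$$
All the $z_I$ lie in the strip $0<\operatorname{Im}z<2\pi$. Likewise the second series equals $\prod_{|I|\text{ odd}}g_2(z_I)$, where $g_2$ is $g_1$ with $\ell$ and $\ell'$ interchanged.

On the strip, choose a holomorphic logarithm
$$f(z)=\log\frac{\Gamma(e^z;p,q)}{g_1(z)g_2(z)}.$$
This is possible because the zeros and poles of $\Gamma(\cdot;p,q)$ are positive reals. By (6),
$$e^{f(z-\ell')-f(z)}=\frac{\theta(e^z;p)}{\theta(e^{2\pi iz/\ell};\tilde p)}.$$
The relation between $\theta$ and $\sigma$ shows that this is the exponential of a quadratic polynomial. The same holds for the shift by $\ell$. So $f'''$ has the incommensurable real periods $\ell$ and $\ell'$, and is therefore constant. Thus $f$ is a polynomial of degree at most $3$. (This is a form of the modular relation in [FV].)

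The fifth finite differences of $f$ vanish, so
$$\sum_{|I|\text{ odd}}f(z_I)=\sum_{|I|\text{ even}}f(z_I).$$
By the reflection formula in (6), $f(z)+f(2\pi i-\ell-\ell'-z)=2\pi in_0$ for a fixed integer $n_0$. Also $z_I+z_{I^c}=2\pi i-\ell-\ell'$. So the two equal sums add up to $32\pi in_0$, and each is $16\pi in_0$.

The product of the two series is therefore $\prod_{|I|\text{ odd}}\Gamma(apq/b_I;p,q)$. Since $b_1\cdots b_5=a^2pq$, the sets of size $1$, $3$ and $5$ contribute $1/\Gamma(b_j/a)$, $\Gamma(b_ib_j/a)$ and $\Gamma(1/a)$ respectively. ∎

**Proposition 8.** Let $t_0\cdots t_5=pq$, and let all the pairs $(t_it_j,q)$ and $(qt_i/t_j,q)$, $0\le i,j\le5$, be tame. Let $R_i$ be the radius of convergence of $\sum_ky_kz^k$, where $y_k$ are the terms of $\mathcal V_{-1}(t_i^2;(t_it_j)_{j\ne i})$. Then $R_0R_1\cdots R_5\le1$. In particular, these six radii, which are the ones in Spiridonov's question, cannot all exceed $1$.

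*Proof.* We have $\log|[z]|=G(e^z)+(\operatorname{Re}z)^2/(2\ell)+\ell/12$. Identity (19) also holds for the real parts of the arguments. So (5), (18) and Theorem 2 give
$$-\log R_i=\sum_{j=0}^5\bigl(G_q(t_it_j)-G_q(t_i/t_j)\bigr).$$
Since $(q,q)$ is tame, $q$ has infinite order in $E$. Hence the Fourier series of $G_q$ converges absolutely. Put $S_\chi=\sum_j\chi(t_j)$. Pairing $\chi$ with $\bar\chi$ and using (2),
$$-\sum_i\log R_i=\sum_{\chi(q)=1}\widehat G(\chi)\bigl(S_\chi^2-|S_\chi|^2\bigr)=-2\sum_{\chi(q)=1}\widehat G(\chi)(\operatorname{Im}S_\chi)^2\ge0.\qquad∎$$
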